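\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,natbib,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Shat}{\widehat{S}}

\title{The Exact Coverage Error of Split Conformal\\ Regression for Time Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how far the marginal coverage of split conformal regression can be from its nominal level on a time series whose predictive dependence measure decays like $j^{-\gamma}$, $\gamma>1/2$. Zhai, Cheng and Wu bound the calibration part of this error by $\rho_m^{2/3}$, where $\rho_m$ is the rate of the empirical distribution function of $m$ scores. They reach $\rho_m$ only when the test score has a bounded density given the past. We prove the rate $\rho_m$ under their assumptions, without such a density, and show that it is attained. When the marginal distribution function of the score is Lipschitz near the target quantile, or the regression model is known, we find the exact worst-case order for every $\gamma$. It is $\rho_m$ for $\gamma\le1$, $m^{-(8\gamma-3)/(8\gamma+2)}$ for $1<\gamma\le5/4$, and $m^{-(3\gamma-2)/(4\gamma-2)}$ for $\gamma\ge5/4$. The upper and lower bounds agree up to constants. For $\gamma>1$ the coverage therefore converges faster than $m^{-1/2}$, but its worst-case exponent stays below $3/4$ however large $\gamma$ is.
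\end{abstract}

\section{Introduction}\label{sec:intro}

A split conformal interval is built by fitting a model on one block of data and ranking its errors on a second block of $m$ observations \citep{vovk2005,lei2018}. If the scores are exchangeable and distinct, the coverage of the interval is within $1/(m+1)$ of the nominal level. On a time series the test score depends on the calibration scores, and it may tend to fall just above the calibrated threshold. The threshold may also be biased. This paper finds the worst-case size of the resulting coverage error.

For $\beta$-mixing series, \citet{barber2025} sharpen the guarantee of \citet{oliveira2024} to a loss of $\min_\tau\{\tau/(m+1)+2\beta(\tau)\}$ for a pretrained score, and they prove a matching lower bound. Mixing is also the setting of \citet{he2026}, who study kernel-weighted calibration. \citet{halkiewicz2026} treats rolling-origin calibration under strong mixing, with a calibration term of order $m^{-1/2}$, and gives a Bahadur representation under physical dependence.

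Many simple series are not mixing \citep{andrews1984}. For this reason \citet{zhai2026a} analyze conformalized quantile regression \citep[CQR;][]{romano2019} and conformalized median regression (CMR) through the predictive dependence measure of \citet{wu2005a}. Their coverage theorem is the closest earlier result, and we adopt its setting. When the measure decays like $j^{-\gamma}$, its calibration term is $\rho_m^{2/3}$, with $\rho_m$ defined in \eqref{eq:rates} below. The term improves to $\rho_m$ if the test score has a bounded density given the past, a condition that excludes, for example, autoregressions with discrete innovations. The companion paper \citep{zhai2026b} obtains the analogous rates $m^{-1/3}$ and $m^{-1/2}$ under a summable functional dependence measure. We know of no lower bound for the coverage error in either setting.

We make three contributions, which Table~\ref{tab:rates} compares with the earlier bound.
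\begin{enumerate}
\item Under the assumptions of \citet{zhai2026a}, and with no conditional density, we replace $\rho_m^{2/3}$ by $\rho_m$ (Theorem~\ref{thm:general}).
\item If the marginal distribution function of the score is locally Lipschitz, we obtain a rate $\kappa_m$ that is polynomially smaller than $m^{-1/2}$ for every $\gamma>1$ (Theorem~\ref{thm:exact}). It improves also on the rate that was known with a conditional density.
\item We construct series whose undercoverage has order $\kappa_m$, for every $\gamma>1/2$ (Theorem~\ref{thm:lower}). We also show that the training terms are needed, and that the Lipschitz condition cannot be dropped (Proposition~\ref{prop:learner}).
\end{enumerate}

\begin{table}[h]
\centering
\caption{The calibration term of the coverage error, without a conditional density.}\label{tab:rates}
\smallskip
\begin{tabular}{llll}
\toprule
Decay exponent & \citet{zhai2026a} & Theorem~\ref{thm:general} & Theorems~\ref{thm:exact} and~\ref{thm:lower}\\
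\midrule
$1/2<\gamma<1$ & $m^{-(2\gamma-1)/3}$ & $m^{-(2\gamma-1)/2}$ & $m^{-(2\gamma-1)/2}$\\
$\gamma=1$ & $m^{-1/3}(\log m)^{2/3}$ & $m^{-1/2}\log m$ & $m^{-1/2}\log m$\\
$1<\gamma\le5/4$ & $m^{-1/3}$ & $m^{-1/2}$ & $m^{-(8\gamma-3)/(8\gamma+2)}$\\
$\gamma\ge5/4$ & $m^{-1/3}$ & $m^{-1/2}$ & $m^{-(3\gamma-2)/(4\gamma-2)}$\\
\bottomrule
\end{tabular}
\end{table}

Section~\ref{sec:setup} recalls the procedures and the dependence measure. Section~\ref{sec:main} gives the upper bounds, Section~\ref{sec:lower} the lower bounds, and Section~\ref{sec:discussion} their limitations. The proofs are in the appendices.

\section{Problem Setup and Prerequisites}\label{sec:setup}

The observation $Z_t=(X_t,Y_t)$ is a fixed measurable function of $(\ldots,\varepsilon_{t-1},\varepsilon_t)$, where the innovations $\varepsilon_t$ are i.i.d., and $\Fcal_t=\sigma(\varepsilon_s:s\le t)$. Times $1,\ldots,n$ are used for training, the next $m$ times for calibration, and time $n+m+1$ for testing. The learner may use independent randomness. We fix $\alpha\in(0,1)$, write $q=1-\alpha$ and $k=\lceil(m+1)q\rceil$, and assume $k\le m$.

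\subsection{Conformalized Quantile and Median Regression}

For CQR, let $\ell_\alpha(x)$ and $u_\alpha(x)$ be the conditional quantiles of $Y_t$ given $X_t=x$ at levels $\alpha/2$ and $1-\alpha/2$. The oracle score is $S_t=\max\{\ell_\alpha(X_t)-Y_t,\,Y_t-u_\alpha(X_t)\}$. The fitted score $\Shat_t$ uses estimates $\widehat\ell,\widehat u$ in their place, and the training error is $E_n=\max\{\norm{\widehat\ell-\ell_\alpha}_\infty,\norm{\widehat u-u_\alpha}_\infty\}$.

For CMR, let $\mu(x)$ be the conditional median and $q_\alpha$ the $q$-quantile of $|Y_t-\mu(X_t)|$. We put $S_t=|Y_t-\mu(X_t)|-q_\alpha$, $\Shat_t=|Y_t-\widehat\mu(X_t)|-q_\alpha$ and $E_n=\norm{\widehat\mu-\mu}_\infty$. Subtracting $q_\alpha$ does not affect the procedure.

In both cases $|\Shat_t-S_t|\le E_n$. The interval consists of the responses whose fitted score is at most $\Shat_{(k)}$, the $k$-th smallest fitted calibration score. The coverage error is therefore
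\[
\Delta_{n,m}=\Prob\{\Shat_{n+m+1}\le\Shat_{(k)}\}-(1-\alpha).
\]
All upper bounds below hold for both procedures. We write $F$ for the distribution function of $S_t$.

\subsection{Functional Dependence Measure}

Let $S_j^*$ and $\Fcal_0^*$ be obtained from $S_j$ and $\Fcal_0$ by substituting an independent copy for $\varepsilon_0$. The predictive dependence measure of the thresholded scores is
\begin{equation}\label{eq:omega}
\omega(j)=\sup_{s\in\R}\big\|\Prob(S_j\le s\mid\Fcal_0)-\Prob(S_j^*\le s\mid\Fcal_0^*)\big\|_2,\qquad j\ge0.
\end{equation}
By Jensen's inequality it is at most the functional dependence measure of the indicators, $\sup_s\norm{\ind{S_j\le s}-\ind{S_j^*\le s}}_2$.

\section{Main Results}\label{sec:main}

The following three assumptions are those of \citet{zhai2026a}, who verify them for linear, volatility and contractive nonlinear models.

\begin{assumption}[Training error]\label{ass:train}
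$\Prob(E_n>e_n)\le\xi_n$ for deterministic sequences $e_n,\xi_n\to0$.
\end{assumption}

\begin{assumption}[Score distribution]\label{ass:local}
For some $r>0$ and $0<f_\alpha\le L_\alpha$, the function $F$ is continuous on $[-r,r]$, and both $F(t)-q$ and $q-F(-t)$ lie in $[f_\alpha t,L_\alpha t]$ for $0\le t\le r$.
\end{assumption}

\begin{assumption}[Dependence]\label{ass:fdm}
$\omega(j)\le A(1\vee j)^{-\gamma}$ for all $j\ge0$, where $A>0$ and $\gamma>1/2$.
\end{assumption}

The results involve two rates:
\begin{equation}\label{eq:rates}
\rho_m=\begin{cases}m^{1/2-\gamma},&1/2<\gamma<1,\\ m^{-1/2}\log(m+1),&\gamma=1,\\ m^{-1/2},&\gamma>1,\end{cases}
\qquad
\kappa_m=\begin{cases}\rho_m,&1/2<\gamma\le1,\\ m^{-(8\gamma-3)/(8\gamma+2)},&1<\gamma\le5/4,\\ m^{-(3\gamma-2)/(4\gamma-2)},&\gamma\ge5/4.\end{cases}
\end{equation}

\begin{theorem}[Coverage without a conditional density]\label{thm:general}
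Under Assumptions~\ref{ass:train}--\ref{ass:fdm}, for all $m$ and all $n$ with $e_n\le r/4$,
\[
|\Delta_{n,m}|\le2L_\alpha e_n+\xi_n+C\rho_m,
\]
where $C$ depends only on $A$, $\gamma$, $f_\alpha$, $L_\alpha$ and $r$.
\end{theorem}

This is the first bound in Theorems~1 and~3 of \citet{zhai2026a}, with the same training terms and with $\rho_m$ in place of $\rho_m^{2/3}$. The earlier proof gives up the whole event on which the threshold is far from the population quantile. We use stationarity to show that this event is only weakly correlated with the position of the test score. The argument also applies in the setting of \citet[Theorem~1(i)]{zhai2026b}, where the known rate is $m^{-1/3}$.

\begin{corollary}[Summable dependence]\label{cor:summable}
If $E_n=0$, $F$ is continuous and $\sum_j\omega(j)<\infty$, then $|\Delta_{n,m}|\le C\{\log(m+1)/m\}^{1/2}$, where $C$ depends only on $\sum_j\omega(j)$.
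\end{corollary}

The rate $\rho_m$ is that of the fluctuations of the threshold. When $\gamma>1$, these fluctuations largely cancel in the marginal coverage.

\begin{theorem}[The exact rate]\label{thm:exact}
Let Assumptions~\ref{ass:train}--\ref{ass:fdm} hold and $e_n\le r/4$. Suppose that $F$ is $L_\alpha$-Lipschitz on $[-r,r]$, or that $e_n=0$. Then for all $m$,
\[
|\Delta_{n,m}|\le2L_\alpha e_n+\xi_n+C\kappa_m,
\]
where $C$ depends only on $A$, $\gamma$, $f_\alpha$, $L_\alpha$ and $r$.
\end{theorem}

The Lipschitz condition concerns only the marginal law, and it holds if the score has a density at most $L_\alpha$ on $[-r,r]$. As an example, consider the autoregression $Y_t=Y_{t-1}/2+B_t$ with fair Bernoulli innovations and known center. \citet{zhai2026a} show that it satisfies Assumption~\ref{ass:fdm} for every $\gamma$, and they obtain the error $O(m^{-1/3})$. Theorem~\ref{thm:exact} gives $O(m^{-3/4+\epsilon})$ for every $\epsilon>0$. Their bounds on the length concern the same interval and can be used together with ours.

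\section{Lower Bounds}\label{sec:lower}

The rate $\kappa_m$ is attained even when the model is known and the scores are uniformly distributed.

\begin{theorem}[Lower bound]\label{thm:lower}
For every $\alpha\in(0,1)$ and $\gamma>1/2$ there are $c>0$ and $m_0$ with the following property. For each $m\ge m_0$ there is a series as in Section~\ref{sec:setup} such that, for both CQR and CMR, $S_t+q$ is uniform on $[0,1]$, Assumption~\ref{ass:fdm} holds with $A=1$, and the interval computed with $E_n=0$ satisfies
\[
\Delta_{n,m}\le-c\,\kappa_m .
\]
\end{theorem}

These series satisfy Assumption~\ref{ass:local} with $f_\alpha=L_\alpha=1$ and $r=\min(\alpha,1-\alpha)$, and $F$ is $1$-Lipschitz. Hence $\kappa_m$ is the exact order of the worst-case calibration error. Its three regimes come from three mechanisms.

For $\gamma\le1$, rare shocks place a cluster of scores just above the population quantile. A cluster that is still forming at the test time has not yet moved the threshold as far as it eventually will.

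For $1<\gamma<5/4$, the conditional law of the next score has a small bump that follows the threshold. The sign of the bump depends on the recent movement of the threshold, so it cannot be predicted far ahead.

For $\gamma\ge5/4$, the test score is nearly independent of the threshold, but the threshold is biased. The variance of the calibration counts responds to the number of earlier scores near the quantile. This response does not alter the predictive law of any single later score beyond the first step, so $\omega$ does not restrict it. This is why the exponent never reaches $3/4$, whereas the exponent under $\beta$-mixing tends to $1$ as the decay becomes faster.

It remains to examine the training terms and the Lipschitz condition.

\begin{proposition}[The role of the learner]\label{prop:learner}
Let $r=\min(\alpha,1-\alpha)$, $0<e\le r/4$ and $n\ge1$. There are $c,C,m_0>0$, depending only on $\alpha$, such that the following hold for CQR and $m\ge m_0$. In both parts the oracle scores are i.i.d.
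\begin{enumerate}
\item[(a)] For every $\xi\in[0,1]$, there are a series with $S_t+q$ uniform on $[0,1]$ and a learner with $\Prob(E_n>e)\le\xi$ for which $\Delta_{n,m}\le-2(1-\xi)e-q\xi+C/m$.
\item[(b)] There are a series satisfying Assumption~\ref{ass:local} with $f_\alpha=1$, $L_\alpha=2$ and a learner with $E_n\le e$ for which $\Delta_{n,m}\le-cm^{-1/2}$.
\end{enumerate}
\end{proposition}

Part (a) shows that the coefficient $2L_\alpha$ is optimal and that $\xi_n$ enters at the right order. In part (b), $e$ may be arbitrarily small, so Theorem~\ref{thm:exact} fails for $\gamma>1$ without its additional condition. Together with Theorem~\ref{thm:lower}, part (b) shows that $\rho_m$ in Theorem~\ref{thm:general} is optimal for every $\gamma>1/2$.

\section{Discussion}\label{sec:discussion}

Under polynomial decay of the predictive dependence measure, the worst-case coverage error of split conformal regression is now known up to constants. Its exponent changes form at $\gamma=1$ and at $\gamma=5/4$.

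The results describe the worst case, and the extremal series depend on $m$. A particular model can do better, as the symmetric Gaussian model of \citet{zhai2026a} does for $\gamma<1$. We have not tracked the constants. We do not know whether the logarithm in Corollary~\ref{cor:summable} is necessary, nor the exact rate when the polynomial decay is imposed on the larger functional dependence measure of the indicators.

\appendix

\section{Proofs for Section~\ref{sec:main}}\label{app:upper}

Several ingredients are borrowed. The projection bounds follow \citet{wu2005a}, and the comparison of fitted and oracle scores is that of \citet{zhai2026a}. Trading a shift in time for a shift in rank is an idea of \citet{barber2025}. We apply it at every dyadic scale, in the spirit of the dyadic arguments of \citet{peligrad2005}, and pay for a shift of $\ell$ steps with far fewer than $\ell$ ranks. The passage from oscillations to a linear expansion of a quantile is due to \citet{bahadur1966}; see \citet{wu2005b} for dependent data.

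We use two inequalities for martingale differences $d_i$. The first is $\norm{\sum d_i}_p\le C_p\norm{(\sum d_i^2)^{1/2}}_p$ for $p\ge2$ \citep{burkholder1973}. The second is Nemirovski's inequality in $\R^N$,
\begin{equation}\label{eq:nem}
\E\Big|\sum_id_i\Big|_\infty^2\le C\log(2N)\sum_i\E|d_i|_\infty^2
\end{equation}
\citep{juditsky2008,dumbgen2010}. It follows by iterating $|x+y|_p^2\le|x|_p^2+\langle\nabla|x|_p^2,y\rangle+(p-1)|y|_p^2$ with $p=2+\log N$.

Until Appendix~\ref{app:theorems}, the positive constants $C,c$ depend only on $A$ and $\gamma$ unless stated otherwise. A dyadic number is one of $1,2,4,\ldots$, and $\bar m$ is the dyadic number in $(m/2,m]$.

\subsection{Uniform Scores}\label{app:uniform}

Adjoin independent uniform variables $V_t$ to the innovations, and put $U_t=F(S_t-)+V_t\{F(S_t)-F(S_t-)\}$. Then $U_t$ is uniform on $[0,1]$ and $S_t=F^{-1}(U_t)$ almost surely. Write $\E_t=\E(\cdot\mid\Fcal_t)$ and
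\[
H(s)=\min(s_+,1),\qquad D_t(s)=\ind{U_t\le s}-H(s),\qquad \pi_j=\sup_s\norm{(\E_0-\E_{-1})D_j(s)}_2 .
\]
The variable $(\E_0-\E_{-1})\ind{S_j\le s}$ is the conditional expectation given $\Fcal_0$ of the difference in \eqref{eq:omega}, so its norm is at most $\omega(j)$. The same holds for $\ind{S_j<s}$ by a limit. For $j\ge1$ and $s=F^{-1}(u)$, the probability $\Prob(U_j\le u\mid\Fcal_0)$ is a deterministic convex combination of $\Prob(S_j<s\mid\Fcal_0)$ and $\Prob(S_j\le s\mid\Fcal_0)$. Hence
\begin{equation}\label{eq:pi}
\pi_0\le1,\qquad\pi_j\le\omega(j)\quad(j\ge1).
\end{equation}
Appendices~\ref{app:cov}--\ref{app:shift} use only the uniform marginal law and the resulting bounds on $\pi_j$. These properties also hold for $1-U_t$, and the rank $k$ is arbitrary there.

Let $F_\ell$ be a regular conditional distribution function of $U_\ell$ given $\Fcal_0$, and put $G_\ell=F_\ell-H$ and $\eta_\ell=\ell^{1/2-\gamma}$. We have $D_t=\sum_{j\ge0}(\E_{t-j}-\E_{t-j-1})D_t$, and the terms are orthogonal both in $j$ for fixed $t$ and in $t$ for fixed $j$. Therefore
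\begin{equation}\label{eq:basic}
\norm{G_\ell(s)}_2\le C\eta_\ell,\qquad
\Big\|\sum_{t=1}^\ell D_t(s)\Big\|_2\le\sqrt\ell\sum_{j<\ell}\pi_j+C\ell\eta_\ell\le C\ell\rho_\ell .
\end{equation}
For $1\le k\le m$, let $Q_t(k)$ be the $k$-th smallest of $U_{t-m+1},\ldots,U_t$, and let $R_t(s)=m^{-1}\sum_{i=t-m+1}^tD_i(s)$. For $w>0$,
\begin{equation}\label{eq:quantile}
Q_t(k)>k/m+w\ \Rightarrow\ R_t(k/m+w)<-w,\qquad Q_t(k)<k/m-w\ \Rightarrow\ R_t(k/m-w)\ge w .
\end{equation}

\subsection{The Covariance of the Threshold and the Test Score}\label{app:cov}

Let $v_\ell=\sup_s\norm{\ell^{-1}\sum_{t=1}^\ell D_t(s)}_2$ and $\bar v_\ell=\sup_s\norm{\ell^{-1}\sum_{t=1}^\ell\E_0D_t(s)}_2\le v_\ell$.

\begin{proposition}\label{prop:first}
Let $1\le k\le m$, $s_0=k/m$, $y\ge0$ and $K\ge1$. If $\Gamma>0$ satisfies
\[
\Gamma^2\ge v_m^2+v_m\bar v_{\bar m}+\frac1m\sum_{\text{dyadic }\ell<\bar m}\ell v_\ell\bar v_\ell,
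\]
then
\[
\Prob\{U_1\le s_0+y+K(Q_0(k)-s_0)_+\}\le s_0+y+11K\Gamma .
\]
Under Assumption~\ref{ass:fdm} one can take $\Gamma=C\rho_m$. If only $\sum_j\omega(j)<\infty$, one can take $\Gamma=C\{\log(m+1)/m\}^{1/2}$, with $C$ depending on this sum.
\end{proposition}

\begin{proof}
For $w>0$ let $I_w=(s_0+y+Kw,\,s_0+y+2Kw]$, and put
\[
\chi_t=\ind{U_t\in I_w}-\Prob(U_t\in I_w),\qquad\zeta_t=\min\{1,R_t(s_0+w)^2/w^2\},\qquad\bar\chi_\ell=\frac1\ell\sum_{t=1}^\ell\chi_t .
\]
By stationarity, $\E\bar\chi_{2\ell}\zeta_0=\frac12\E\bar\chi_\ell\zeta_0+\frac12\E\bar\chi_\ell\zeta_{-\ell}$. Telescoping gives
\[
\E\chi_1\zeta_0=\E\bar\chi_{\bar m}\zeta_0+\frac12\sum_{\text{dyadic }\ell<\bar m}\E\{\bar\chi_\ell(\zeta_0-\zeta_{-\ell})\}.
\]
The variables $\zeta_0$ and $\zeta_{-\ell}$ are $\Fcal_0$-measurable, so $\bar\chi_\ell$ may be replaced by $\E_0\bar\chi_\ell$, whose norm is at most $2\bar v_\ell$. The map $x\mapsto\min(1,x^2/w^2)$ is $2/w$-Lipschitz and at most $|x|/w$. Also $\norm{R_0(s)-R_{-\ell}(s)}_2\le2\ell v_\ell/m$. The Cauchy--Schwarz inequality now gives $|\E\chi_1\zeta_0|\le4\Gamma^2/w$. Since $\E\zeta_0\le\Gamma^2/w^2$,
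\[
\E[\ind{U_1\in I_w}\zeta_0]\le(K+4)\Gamma^2/w .
\]
Suppose that $s_0+y+K\Gamma<U_1\le s_0+y+K(Q_0(k)-s_0)_+$. Then $U_1\in I_w$ for some $w\in\{\Gamma,2\Gamma,4\Gamma,\ldots\}$, and $Q_0(k)>s_0+w$, so $\zeta_0=1$ by \eqref{eq:quantile}. Summing over $w$ bounds the probability in the statement by $s_0+y+K\Gamma+2(K+4)\Gamma$.

Under Assumption~\ref{ass:fdm}, \eqref{eq:basic} gives $v_\ell\le C\rho_\ell$ and $\bar v_\ell\le C\ell^{1/2-\min(\gamma,5/4)}$. The dyadic sum is then at most $Cm^{2-2\gamma}$, $C\log^2(m+1)$ or $C$ according as $\gamma<1$, $\gamma=1$ or $\gamma>1$. In the summable case, use $\bar v_\ell\le v_\ell\le\ell^{-1/2}\sum_j\pi_j$.
\end{proof}

\subsection{Tails and Predictive Distributions}\label{app:tails}

In Appendices~\ref{app:tails}--\ref{app:shift} we assume $\gamma>1$ and write $\rho=m^{-1/2}$. We fix $\nu\in(2,4\gamma-2)$, to be chosen later as a function of $\gamma$.

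\begin{lemma}\label{lem:tail}
For all $s$, $\ell$ and $z>0$, $\Prob\{|\sum_{t=1}^\ell D_t(s)|\ge z\sqrt\ell\}\le Cz^{-\nu}$. If $|k/m-s_0|\le C_0\rho$, then $\Prob\{|Q_t(k)-s_0|>z\rho\}\le Cz^{-\nu}$, where $C$ also depends on $C_0$.
\end{lemma}

\begin{proof}
We may assume $1\le z\le\sqrt\ell$. Let $J=\lceil z^a\rceil\le\ell$, where $a=(\nu-2)/(2\gamma-2)<2$. We have $\norm{\sum_t\E_{t-J}D_t(s)}_2\le\sqrt\ell\sum_{j\ge J}\pi_j\le C\sqrt\ell J^{1-\gamma}$. This sum therefore reaches $z\sqrt\ell/2$ in absolute value with probability at most $CJ^{2-2\gamma}z^{-2}\le Cz^{-\nu}$.

The variables $D_t(s)-\E_{t-J}D_t(s)$ are martingale differences bounded by one along each residue class modulo $J$. By Burkholder's inequality their sum has $L^p$ norm at most $C_p\sqrt{\ell J}$. It reaches $z\sqrt\ell/2$ in absolute value with probability at most $C_p'z^{-p(2-a)/2}$, and we take $p$ large. The second claim follows from the first and \eqref{eq:quantile}.
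\end{proof}

\begin{lemma}\label{lem:pred}
Put $\tau_\ell=\eta_\ell+(\rho\eta_\ell^2)^{1/3}$.
\begin{enumerate}
\item[(a)] For every interval $I$ of length $\rho$, $\norm{\sup_I|G_\ell|}_2\le C\tau_\ell$.
\item[(b)] Let $T$ be a random variable with $\Prob(|T-s_0|>z\rho)\le C_0z^{-2}$ for all $z>0$. Then $\E[|G_\ell(T)|\mathbf 1_B]\le C\tau_\ell\Prob(B)^{1/2}$ for every event $B$, where $C$ also depends on $C_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $F_\ell$ and $H$ are nondecreasing and $H$ is $1$-Lipschitz,
\begin{equation}\label{eq:mono}
G_\ell(s')-(s''-s')\le G_\ell(s)\le G_\ell(s'')+(s''-s')\qquad(s'\le s\le s'').
\end{equation}
For (a), divide $I$ into $N=\lceil(\rho/\eta_\ell)^{2/3}\rceil$ equal cells. By \eqref{eq:basic}, the norm is at most $\rho/N+C\sqrt{N+1}\,\eta_\ell\le C\tau_\ell$.

For (b), cover $[s_0-w,s_0+w]$ by cells of length $h/2$. Then \eqref{eq:mono} and Chebyshev's inequality give
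\[
\Prob\{|G_\ell(T)|>h\}\le C_0\rho^2/w^2+C(w/h+1)\eta_\ell^2/h^2 .
\]
With $w=h(\rho/\eta_\ell)^{2/3}$ this is at most $C\tau_\ell^2/h^2$. Integrate $\min\{\Prob(B),C\tau_\ell^2/h^2\}$ over $h>0$.
\end{proof}

\subsection{The Bahadur Remainder}\label{app:bahadur}

Define
\begin{equation}\label{eq:b}
J_0=m^{1/(4\gamma-2)},\qquad b=(J_0\rho/m)^{1/2}=\rho J_0^{1-\gamma}=m^{-(3\gamma-2)/(4\gamma-2)} .
\end{equation}
The number $J_0$ is the lag at which $J_0^{1-2\gamma}=\rho$.

\begin{lemma}[Oscillation]\label{lem:osc}
For every interval $I=[s_1,s_1+\rho]$, $\norm{\sup_{s,s'\in I}|R_m(s)-R_m(s')|}_2\le Cb$.
\end{lemma}

\begin{proof}
Let $\mathcal S_i$ be the grid that divides $I$ into $2^i$ equal cells. Let $i^*$ be the smallest integer $i\ge0$ with $2^{-i}\rho\le b$, so that $b\le2^{1-i^*}\rho$ and $i^*\le C\log(m+1)$. Inequality \eqref{eq:mono} holds for $R_m$ as well. It therefore suffices to bound the maximum of $|R_m(s)-R_m(s_1)|$ over $\mathcal S_{i^*}$.

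Put $\widetilde D_t(s)=D_t(s)-D_t(s_1)$ and decompose
\[
R_m(s)-R_m(s_1)=M_0(s)+\sum_{\text{dyadic }J<\bar m}M_J(s)+\frac1m\sum_{t=1}^m\E_{t-\bar m}\widetilde D_t(s),
\]
where $M_0=m^{-1}\sum_t(\widetilde D_t-\E_{t-1}\widetilde D_t)$ and $M_J=m^{-1}\sum_t(\E_{t-J}-\E_{t-2J})\widetilde D_t$. Note that $\norm{\sup_I|\widetilde D_t|}_2\le2\sqrt\rho$. By \eqref{eq:nem}, the maximum of $|M_0|$ has norm at most $C\{(i^*+1)\rho/m\}^{1/2}=Cb\{(i^*+1)/J_0\}^{1/2}\le Cb$.

For $J_0\le J\le m$, the quantity $(J/m)^{1/2}(\rho\eta_J^2)^{1/3}$ is a constant times a power of $J$. It is thus bounded by the larger of its values at the two ends:
\begin{equation}\label{eq:minor}
(J/m)^{1/2}(\rho\eta_J^2)^{1/3}\le\max\{b\rho^{1/6},\,m^{-(4\gamma-1)/6}\}\le bm^{-c}.
\end{equation}
Here we used $(4\gamma-1)/6-(3\gamma-2)/(4\gamma-2)=(\gamma-1)\{2/3-1/(4\gamma-2)\}>0$. Also $\eta_m\le b$. By Lemma~\ref{lem:pred}(a), the last term of the decomposition contributes at most $C\tau_{\bar m}\le Cb$.

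Now fix $J$ and put $u=J/J_0$. The sum $mM_J$ splits into $J$ martingales, one for each residue class modulo $J$. Each has at most $2m/J$ terms.

\emph{Step 1: a coarse grid.} The maximum over $\mathcal S_i$ of one term has $L^2$ norm at most $C\min(\sqrt\rho,\tau_J)$, by Jensen's inequality and Lemma~\ref{lem:pred}(a). We have $(J\rho/m)^{1/2}=bu^{1/2}$ and $(J/m)^{1/2}\eta_J=bu^{1-\gamma}$. Apply \eqref{eq:nem} to each class, and use $\sqrt\rho$ when $u<1$ and \eqref{eq:minor} when $u\ge1$. This gives
\begin{equation}\label{eq:coarse}
\Big\|\max_{\mathcal S_i}|M_J|\Big\|_2\le Cb\sqrt{i+1}\,\{\min(u^{1/2},u^{1-\gamma})+m^{-c}\}.
\end{equation}

\emph{Step 2: one cell.} Let $(s,s']$ be a cell of length $w$, and put $p_{t,j}=\Prob(s<U_t\le s'\mid\Fcal_{t-j})\in[0,1]$. The terms of $m\{M_J(s')-M_J(s)\}$ are $p_{t,J}-p_{t,2J}$, and their squares are at most $p_{t,J}+p_{t,2J}$. In this step, sums over $t$ run over one residue class.

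Write $p_{t,J}-\E p_{t,J}=\sum_{h\ge1}(p_{t,hJ}-p_{t,(h+1)J})$. For fixed $h$ these differences are orthogonal in $t$, and each has norm at most $C\sqrt J(hJ)^{-\gamma}$. Summing over $h$, and treating $p_{t,2J}$ in the same way, we obtain
\[
\Big\|\sum_t(p_{t,J}+p_{t,2J})\Big\|_2\le C\{(m/J)w+(m/J)^{1/2}\eta_J\}=C(m/J)(w+bu^{1-\gamma}).
\]
Burkholder's inequality in $L^4$ and summation over the classes give
\[
\norm{M_J(s')-M_J(s)}_4\le C(J/m)^{1/2}(w+bu^{1-\gamma})^{1/2}.
\]
For $i\le i^*$ and $w=2^{-i}\rho$ we have $b\le2w$. Hence the largest increment of $M_J$ over the $2^i$ cells of $\mathcal S_i$ has $L^4$ norm at most
\begin{equation}\label{eq:fine}
C2^{i/4}(Jw/m)^{1/2}(1+u^{1-\gamma})^{1/2}=Cb\,2^{-i/4}(u+u^{2-\gamma})^{1/2}.
\end{equation}

\emph{Step 3: chaining.} Put $x=|\log_2u|$ and $i_J=\min(i^*,\lceil4\gamma x\rceil)$. Every point of $\mathcal S_{i^*}$ is joined to a point of $\mathcal S_{i_J}$ by at most one cell of each level $i_J<i\le i^*$. Since $u+u^{2-\gamma}\le2\cdot2^{\gamma x}$, the bounds \eqref{eq:fine} for these levels sum to at most $Cb2^{-\gamma x/2}$. Adding \eqref{eq:coarse} with $i=i_J$ yields
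\[
\Big\|\max_{\mathcal S_{i^*}}|M_J|\Big\|_2\le Cb\big\{\sqrt{1+x}\,2^{-cx}+m^{-c}\log^{1/2}(m+1)\big\}.
\]
The sum of these bounds over dyadic $J<\bar m$ is at most $Cb$.
\end{proof}

\begin{lemma}[Bahadur remainder]\label{lem:bahadur}
If $|k/m-s_0|\le C_0\rho$, then for every event $B$,
\[
\E\big[|Q_t(k)-k/m+R_t(s_0)|\mathbf 1_B\big]\le Cb\,\Prob(B)^{1/2-1/\nu},
\]
where $C$ also depends on $C_0$.
\end{lemma}

\begin{proof}
Put $Q=Q_t(k)$. By the definition of an order statistic, also in the presence of ties, $-R_t(Q)\le Q-k/m\le-R_t(Q-)$. Let $O_i$ be the oscillation of $R_t$ on $[s_0+i\rho,s_0+(i+1)\rho]$. Then
\[
|Q-k/m+R_t(s_0)|\le\sum_{i\in\mathbb Z}O_i\ind{|Q-s_0|\ge(|i|-1)\rho}.
\]
By the Cauchy--Schwarz inequality and Lemmas~\ref{lem:tail} and~\ref{lem:osc}, the expectation on $B$ is at most $Cb\sum_i\min\{\Prob(B),(1+|i|)^{-\nu}\}^{1/2}$. Split this sum at $|i|=\Prob(B)^{-1/\nu}$.
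\end{proof}

\subsection{Moving the Test Point away from the Calibration Block}\label{app:shift}

\begin{proposition}\label{prop:second}
For $\gamma>1$, $1\le k\le m$ and $y\ge0$, $\Prob\{U_1\le Q_0(k)+y\}\le k/m+y+C\kappa_m$.
\end{proposition}

\begin{proof}
Put $s_0=k/m$. Let $\ell_*$ be the largest dyadic number not exceeding $m^{5/(4\gamma+1)}$, and let $\delta=\sqrt{\ell_*}/m\le\rho$. Direct calculation gives
\begin{equation}\label{eq:delta}
\delta\asymp m^{-(8\gamma-3)/(8\gamma+2)},\qquad(\rho\eta_{\ell_*}^2)^{1/3}\asymp\delta,\qquad\eta_{\ell_*}\asymp\delta\,m^{-(\gamma-1)/(4\gamma+1)},
\end{equation}
and $\max(\delta,b)\asymp\kappa_m$. Choose $\nu$ close to $4\gamma-2$ and $\epsilon>0$ small, so that $\beta=\nu(1/2-\epsilon)/2$ satisfies
\begin{equation}\label{eq:beta}
\beta>\frac{2\gamma-1}3,\qquad0<\gamma-\frac12-\beta\le\frac{\gamma-1}{4\gamma+1}.
\end{equation}
For dyadic $\ell<\ell_*$, define $x_\ell=\lceil\sqrt{\ell_*}(\ell/\ell_*)^\epsilon\rceil$. Define ranks by $k_1=k$ and $k_{2\ell}=k_\ell+x_\ell$. Then $0\le k_\ell/m-s_0\le C\delta\le C\rho$ for all dyadic $\ell\le\ell_*$. If $k_{\ell_*}>m$, then $s_0+C\delta\ge1$ and there is nothing to prove. Otherwise put
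\[
c_\ell=\Prob\{U_\ell\le Q_0(k_\ell)+y\}.
\]
We must bound $c_1$.

\emph{Step 1: doubling the distance.} Fix a dyadic $\ell<\ell_*$, and put $Q=Q_0(k_\ell)$, $Q'=Q_{-\ell}(k_{2\ell})$ and $B=\{Q>Q'\}$. By stationarity, $c_{2\ell}=\Prob(U_\ell\le Q'+y)$. Both thresholds are $\Fcal_0$-measurable and $F_\ell$ is nondecreasing, so
\begin{equation}\label{eq:double}
c_\ell-c_{2\ell}=\E\{F_\ell(Q+y)-F_\ell(Q'+y)\}\le\E\big[\{Q-Q'+|G_\ell(Q+y)|+|G_\ell(Q'+y)|\}\mathbf 1_B\big].
\end{equation}

\emph{Step 2: the thresholds rarely cross.} On $B$, the block ending at $-\ell$ has at least $k_\ell+x_\ell$ scores not exceeding $Q'$, and the block ending at $0$ has fewer than $k_\ell$. Put $w=x_\ell/(4\ell)$. If in addition $|Q'-s_0|\le w$, then
\[
\sum_{-m-\ell<t\le-m}D_t(s_0+w)-\sum_{-\ell<t\le0}D_t(s_0-w)>x_\ell-2w\ell=x_\ell/2 .
\]
Since $\rho/w\le4\sqrt\ell/x_\ell$, the two parts of Lemma~\ref{lem:tail} give
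\[
\Prob(B)\le C(\sqrt\ell/x_\ell)^\nu\le C(\ell/\ell_*)^{2\beta}.
\]

\emph{Step 3: summation.} Since $k_\ell<k_{2\ell}$, Lemma~\ref{lem:bahadur} and \eqref{eq:basic} give
\[
\E[(Q-Q')\mathbf 1_B]\le\E|R_0(s_0)-R_{-\ell}(s_0)|+Cb\,\Prob(B)^{1/2-1/\nu}\le C\sqrt\ell/m+Cb(\ell/\ell_*)^c .
\]
The sum of these bounds over dyadic $\ell<\ell_*$ is at most $C(\delta+b)$. By Lemmas~\ref{lem:tail} and~\ref{lem:pred}(b), the other two terms of \eqref{eq:double} are at most
\[
C\tau_\ell(\ell/\ell_*)^\beta\le C\eta_{\ell_*}(\ell_*/\ell)^{\gamma-1/2-\beta}+C\delta(\ell/\ell_*)^{\beta-(2\gamma-1)/3}.
\]
By \eqref{eq:delta}, \eqref{eq:beta} and $\ell_*\le m$, their sum is at most $C\eta_{\ell_*}\ell_*^{\gamma-1/2-\beta}+C\delta\le C\delta$. Thus $c_1\le c_{\ell_*}+C(\delta+b)$.

Finally put $Q=Q_0(k_{\ell_*})$. Since $H(Q+y)\le Q+y$ and $\E R_0(s_0)=0$, Lemmas~\ref{lem:pred}(b) and~\ref{lem:bahadur} give
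\[
c_{\ell_*}\le\E Q+y+\E|G_{\ell_*}(Q+y)|\le k_{\ell_*}/m+y+Cb+C\tau_{\ell_*}\le s_0+y+C(\delta+b).\qedhere
\]
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:general} and~\ref{thm:exact} and Corollary~\ref{cor:summable}}\label{app:theorems}

Now $k=\lceil(m+1)q\rceil$, so $|k/m-q|\le2/m$. Write $U=U_{n+m+1}$, $Q=Q_{n+m}(k)$ and $e=e_n$. The $k$-th smallest oracle calibration score is $S_{(k)}=F^{-1}(Q)$. On $\{E_n\le e\}$, every score moves by at most $e$, and so does the $k$-th smallest. Since $F^{-1}(U)\le s$ exactly when $U\le F(s)$,
\begin{equation}\label{eq:sandwich}
\Prob\{U\le F(S_{(k)}-2e)\}-\xi_n\le q+\Delta_{n,m}\le\Prob\{U\le F(S_{(k)}+2e)\}+\xi_n .
\end{equation}
Let $\mathcal E=\{|Q-q|\le f_\alpha r/4\}$. By \eqref{eq:basic}, \eqref{eq:quantile} and Chebyshev's inequality, $\Prob(\mathcal E^c)\le C\rho_m^2\le C\kappa_m$. On $\mathcal E$, Assumption~\ref{ass:local} gives $|S_{(k)}|\le r/2$ and $F(S_{(k)})=Q$, and $|S_{(k)}\pm2e|\le r$.

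\begin{proof}[Proof of Theorem~\ref{thm:general}]
Put $K=L_\alpha/f_\alpha$. On $\mathcal E$, Assumption~\ref{ass:local} gives
\[
F(S_{(k)}+2e)\le q+2L_\alpha e+K(Q-q)_+,\qquad F(S_{(k)}-2e)\ge q-2L_\alpha e-K(q-Q)_+ .
\]
Apply Proposition~\ref{prop:first} with $y=2L_\alpha e+2(K+1)/m$. It bounds the probability on the right of \eqref{eq:sandwich} by $q+2L_\alpha e+C\rho_m$. For the left side, note that $U>q-2L_\alpha e-K(q-Q)_+$ implies
\[
1-U\le\alpha+2L_\alpha e+K(1-Q-\alpha)_+ .
\]
Here $1-Q$ is the $(m+1-k)$-th smallest of the reflected scores $1-U_t$, and $|(m+1-k)/m-\alpha|\le2/m$. Proposition~\ref{prop:first} for the reflected scores bounds the probability of this event by $\alpha+2L_\alpha e+C\rho_m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
For $\gamma\le1$ this is Theorem~\ref{thm:general}. Let $\gamma>1$. Under either additional condition, $|F(S_{(k)}\pm2e)-Q|\le2L_\alpha e$ on $\mathcal E$. Insert this in \eqref{eq:sandwich}, and apply Proposition~\ref{prop:second} with $y=2L_\alpha e$ to the scores and to the reflected scores.
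\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:summable}]
Here $q+\Delta_{n,m}=\Prob(U\le Q)$. Apply Proposition~\ref{prop:first} with $K=1$ and $y=0$ to the scores and to the reflected scores.
\end{proof}

\section{Proofs for Section~\ref{sec:lower}}\label{app:lower}

For Theorem~\ref{thm:lower}, it suffices to construct a stationary causal sequence $U_t$ with uniform marginal law such that $\omega(j)\le(1\vee j)^{-\gamma}$ and
\begin{equation}\label{eq:goal}
\Prob\{U_{m+1}\le Q_m(k)\}\le q-c\kappa_m .
\end{equation}
Indeed, take a constant covariate and let $Y_t$ be $U_t$ multiplied by an independent fair sign. The oracle score of both procedures is then $U_t-q$.

The bounds $\omega(0),\omega(1)\le1$ always hold. In this appendix, constants depend only on $\alpha$ and $\gamma$, and asymptotic notation refers to $m\to\infty$. The variables $V_t$ are i.i.d.\ uniform on $[0,1]$ and independent of the other innovations.

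\subsection{The Case $1/2<\gamma\le1$}

Let $\epsilon=1/50$, and let $a_t$ be i.i.d.\ Bernoulli variables with mean $p=\epsilon/m$. A time with $a_t=1$ is called a shock. Put
\[
\ell=\lfloor m/4\rfloor,\qquad g(j)=\min\{1,\sqrt m\,(j+1)^{-\gamma}\},\qquad\lambda_t=\max_{0\le j<\ell}g(j)a_{t-j},\qquad w=\frac1m\sum_{j<\ell}g(j).
\]
Then $w\asymp\rho_m$, including the logarithm at $\gamma=1$, and $m^{-1/2}=o(w)$.

Put $x_0=q/(1-w/2)$, which is less than one for large $m$. Let $H_0$ and $H_1$ be the distribution functions of the uniform laws on $[0,x_0]\cup[x_0+1,2]$ and on $[x_0,x_0+1]$, and put $h=H_1-H_0$. Define $T_t=(H_0+\lambda_th)^{-1}(V_t)$. The marginal distribution function of $T_t$ is continuous and strictly increasing on $[0,2]$. Applying it to $T_t$ gives a uniform sequence $U_t$ with the same ranks and the same $\omega$.

Resampling $a_0$ changes $\lambda_j$ with probability at most $2p$ and by at most $g(j)$. Hence $\omega(j)\le\sqrt{2p}\,g(j)\le j^{-\gamma}$ for $j\ge1$.

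Let $\bar\lambda=m^{-1}\sum_{t=1}^m\lambda_t$, let $T$ be the $k$-th smallest of $T_1,\ldots,T_m$, and put $v=H_0(T)+\bar\lambda h(T)$. Given the shocks, the $T_t$ are independent, and their average distribution function is the continuous function $H_0+\bar\lambda h$. As in \eqref{eq:quantile}, Chebyshev's inequality gives $\E(|v-q|\mid a)\le Cm^{-1/2}$. The coverage is therefore
\begin{equation}\label{eq:cov1}
\E\{H_0(T)+\lambda_{m+1}h(T)\}=q+\E\{(\lambda_{m+1}-\bar\lambda)h(T)\}+o(w).
\end{equation}

Define the nondecreasing function $\Lambda(\lambda)=x_0\{1-w/(2\lambda)\}_+$, with $\Lambda(0)=0$. When $\bar\lambda>0$,
\[
H_1(T)=H\big(\{v-q+x_0(\bar\lambda-w/2)\}/\bar\lambda\big).
\]
If $\bar\lambda\ge w/4$, this differs from $\Lambda(\bar\lambda)$ by at most $4|v-q|/w$. If $0\le\bar\lambda<w/4$, then $\Lambda(\bar\lambda)=0$, and almost surely $H_1(T)>0$ requires $v-q>qw/4$. Also $|H_0(T)-v|\le\bar\lambda$. In all cases,
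\[
|h(T)-\Lambda(\bar\lambda)+q|\le C|v-q|/w+\bar\lambda .
\]
At most $2m$ times can affect $\lambda_1,\ldots,\lambda_{m+1}$, and $\bar\lambda$ is at most $w$ times the number of shocks among them. Hence $\E\{(\lambda_{m+1}+\bar\lambda)\bar\lambda\}=O(w^2)$. Moreover $\E\lambda_{m+1}=\E\bar\lambda\le\epsilon w$. By \eqref{eq:cov1}, the coverage equals
\[
q+\E\{\lambda_{m+1}\Lambda(\bar\lambda)\}-\E\{\bar\lambda\Lambda(\bar\lambda)\}+o(w).
\]

With probability at least $\frac34\epsilon(1-2\epsilon)$, there is exactly one shock among these times and it lies in $[1,m-\ell+1]$. Then $\bar\lambda=w$ and $\Lambda(\bar\lambda)=x_0/2$. Thus
\[
\E\{\bar\lambda\Lambda(\bar\lambda)\}\ge\tfrac38\epsilon(1-2\epsilon)wx_0 .
\]
Next condition on a shock at time $m+1-j$. With probability at least $1-2\epsilon$ it is the only one, and then $\bar\lambda=w_j:=m^{-1}\sum_{i<j}g(i)$. Since $g(j)/m=w_{j+1}-w_j$, comparison with a lower Riemann sum gives
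\[
\E\{\lambda_{m+1}\Lambda(\bar\lambda)\}\le p\sum_{j<\ell}g(j)\{\Lambda(w_j)+2\epsilon x_0\}\le\epsilon\int_0^w\Lambda(\lambda)\,d\lambda+2\epsilon^2wx_0\le\epsilon wx_0\big(\tfrac14+2\epsilon\big).
\]
The coverage is at most $q-0.07\,\epsilon wx_0+o(w)$, which proves \eqref{eq:goal}. \qed

\subsection{The Case $1<\gamma<5/4$}

Let $\ell=\lfloor m^{5/(4\gamma+1)}\rfloor=o(m)$ and $\delta=\sqrt\ell/m\asymp\kappa_m$. In this range $b=o(\delta)$. Put $\psi(x)=(1-|x|)_+$ and
\[
T_t=\frac1{\sqrt\ell}\sum_{i=1}^\ell(\ind{V_{t-i}\le q}-q),\qquad z_t=q-\frac1m\sum_{i=\ell+1}^m(\ind{V_{t-i}\le q}-q),\qquad\sigma_t=\psi(T_t)-\E\psi(T_t).
\]
For a constant $\epsilon\in(0,1/2)$ to be chosen, define
\[
\Phi_t(s)=s-\epsilon\delta\sigma_t\,\psi\{(s-z_t)/\delta\}\,\ind{\delta\le z_t\le1-\delta},\qquad U_t=\Phi_t^{-1}(V_t).
\]
The function $\Phi_t$ is increasing and $2$-Lipschitz on $\R$, and it fixes $0$ and $1$. On $[0,1]$ it is the conditional distribution function of $U_t$ given $\Fcal_{t-1}$.

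The variable $z_t$ is $\Fcal_{t-\ell-1}$-measurable, while $\sigma_t$ is centered and independent of $\Fcal_{t-\ell-1}$. Thus $U_t$ is uniform and independent of $\Fcal_{t-\ell-1}$, and $\omega(j)=0$ for $j>\ell$. For $1\le j\le\ell$, resampling $V_0$ leaves $z_j$ unchanged and moves $\sigma_j$ by at most $\ell^{-1/2}$. The point probabilities of the binomial variable in $z_j$ are at most $Cm^{-1/2}$, so
\begin{equation}\label{eq:anti}
\sup_s\Prob(|z_j-s|<\delta)\le C(\ell/m)^{1/2}.
\end{equation}
It follows that $\omega(j)\le C\epsilon\delta\ell^{-1/2}(\ell/m)^{1/4}=C\epsilon\,\ell^{1/4}m^{-5/4}\le C\epsilon\,\ell^{-\gamma}$. We fix $\epsilon$ so that this is at most $\ell^{-\gamma}\le j^{-\gamma}$.

Lemma~\ref{lem:bahadur} now applies to $U_t$, with constants that do not depend on $m$. It gives $\E|Q_m(k)-q+R_m(q)|=o(\delta)$. By \eqref{eq:anti},
\[
\E|\ind{U_t\le q}-\ind{V_t\le q}|=\E|\Phi_t(q)-q|\le C\delta(\ell/m)^{1/2}=o(\delta).
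\]
Hence $\E|Q_m(k)-(z_{m+1}-\delta T_{m+1})|=o(\delta)$. The variables $z_{m+1}$ and $T_{m+1}$ are independent and $\psi$ is even, so the coverage is
\begin{align*}
\E\Phi_{m+1}(Q_m(k))&=\E\Phi_{m+1}(z_{m+1}-\delta T_{m+1})+o(\delta)\\
&=q-\epsilon\delta\,\Var\{\psi(T_{m+1})\}\,\Prob(\delta\le z_{m+1}\le1-\delta)+o(\delta).
\end{align*}
The last probability tends to one. By the central limit theorem, the variance has a positive limit. This proves \eqref{eq:goal}. \qed

\subsection{The Case $\gamma\ge5/4$}

Here $\kappa_m=b$. With $J_0$ as in \eqref{eq:b}, let $J=\lceil J_0\rceil$, and let $a_t$ be i.i.d.\ Bernoulli variables with mean $p=J^{-2\gamma}/2$. Put $\lambda_t=\max_{0\le j<J}a_{t-j}$ and $w=\E\lambda_t$. Then
\[
w\sim Jp\sim\tfrac12m^{-1/2},\qquad mp\to\infty,\qquad J/m=o(b),\qquad m^{-3/4}\log m=o(b).
\]
Let $H_1$ and $H_0$ be the distribution functions of the uniform laws on $(q,q+w]$ and on its complement in $[0,1]$, and put $h=H_1-H_0$. For $s\in[0,1]$ and $\lambda\in\{0,1\}$ we have $H_\lambda(s)=s+(\lambda-w)h(s)$.

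Let $B_t$ be independent fair bits, and define
\[
\sigma_t=\mathbf 1\Big\{\sum_{i=1}^ma_{t-i}>mp\Big\},\qquad\theta_t=B_t(1-B_{t-1})\sigma_t,\qquad U_t=H_{\lambda_t}^{-1}(V_{t-\theta_t}).
\]
Two consecutive values of $\theta_t$ cannot both be one. Thus $\theta_t=1$ means that times $t-1$ and $t$ share a uniform variable, and no variable is used more than twice. Let $\Gcal$ be generated by all the $a_t$ and $B_t$.

For $j\ge2$, $\Prob(U_j\le s\mid\Gcal\vee\Fcal_0)=s+(\lambda_j-w)h(s)$. It follows that $U_t$ is uniform and independent of $\Fcal_{t-J}$. Moreover $\omega(j)=0$ for $j\ge J$, and $\omega(j)\le\sqrt{2p}=J^{-\gamma}\le j^{-\gamma}$ for $2\le j<J$. Shifting the block by $J$ steps removes $J$ of its scores, so $Q_m(k)\le Q_{m-J}(k+J)$. By independence and stationarity,
\begin{equation}\label{eq:cov3}
\Prob\{U_{m+1}\le Q_m(k)\}\le\E Q,\qquad\text{where }Q=Q_m(k+J).
\end{equation}

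\emph{Step 1: conditioning on $\Gcal$.} Put $q'=(k+J)/m=q+o(b)$ and $W=m^{-1}\sum_{t=1}^m\lambda_t-w$. Then $\E W=0$ and $\E W^2\le2Jw/m\le Cb^2$. Given $\Gcal$, the average distribution function of $U_1,\ldots,U_m$ is the continuous function $\bar F(s)=s+Wh(s)$. Therefore
\[
N(u)=\frac1m\sum_{t=1}^m\ind{\bar F(U_t)\le u}-u
\]
has conditional mean zero for $u\in[0,1]$.

The scores with $\theta_t=0$ are conditionally independent, and so are those with $\theta_t=1$. In each family, the conditional expected number of the $\bar F(U_t)$ in an interval of length $d$ is at most $md$. Apply Bernstein's inequality to both families on the grid $\{i/m\}$, and use monotonicity between grid points. With conditional probability at least $1-C/m$, simultaneously for all $u$,
\[
|N(u)|\le C(\log m/m)^{1/2},\qquad|N(u)-N(q')|\le C\{(|u-q'|\log m/m)^{1/2}+\log m/m\}.
\]
Since $-N(\bar F(Q))\le\bar F(Q)-q'\le-N(\bar F(Q)-)$, we obtain $\E|\bar F(Q)-q'+N(q')|\le Cm^{-3/4}\log m$. As $Q=\bar F(Q)-Wh(Q)$, this gives
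\begin{equation}\label{eq:bias}
\E Q=q-\E\{Wh(Q)\}+o(b),\qquad Q=q-N(q')+o_{\Prob}(m^{-1/2}).
\end{equation}

\emph{Step 2: a normal approximation.} Let $\bar\theta=m^{-1}\sum_{t=1}^m\theta_t$. The fraction of times with $\lambda_t=1$ tends to zero in probability. At the other times, $\Prob\{\bar F(U_t)\le q'\mid\Gcal\}=q+O(|W|+w+J/m)$. Counting the pairs that share a uniform variable gives
\[
m\Var\{N(q')\mid\Gcal\}=\alpha q(1+2\bar\theta)+o_{\Prob}(1).
\]
Given $\Gcal$, $mN(q')$ is a sum of independent centered variables bounded by two, so the Berry--Esseen theorem applies. We have $H_1(s)=H\{(s-q)/w\}$ and $\sqrt m\,w\to1/2$, and $H_0(Q)\to q$ in probability. With \eqref{eq:bias}, these facts yield
\[
\E\{h(Q)\mid\Gcal\}=\Psi(\bar\theta)-q+o_{\Prob}(1),\qquad\Psi(\theta)=\E H\big(2\sqrt{\alpha q(1+2\theta)}\,\mathcal N\big),
\]
where $\mathcal N$ is standard normal. The error term is bounded, so it tends to zero in $L^2$. Since $\E W=0$ and $\norm W_2\le Cb$,
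\begin{equation}\label{eq:bias2}
\E\{Wh(Q)\}=\E\{W\Psi(\bar\theta)\}+o(b).
\end{equation}
For $x>0$, the derivative of $x\mapsto\E H(x\mathcal N)$ is $\E[\mathcal N\ind{0<x\mathcal N<1}]>0$. Hence $\Psi'\ge c_0>0$ on $[0,1]$.

\emph{Step 3: positive correlation.} Nondecreasing functions of independent Bernoulli variables have nonnegative covariance \citep{harris1960}. Given the bits $B_t$, both $W$ and $\Psi(\bar\theta)-c_0\bar\theta$ are nondecreasing in the $a_t$. Therefore
\[
\E\{W\Psi(\bar\theta)\}\ge c_0\E(W\bar\theta)=\frac{c_0}{4m^2}\sum_{i,t=1}^m\Cov(\lambda_i,\sigma_t).
\]
The variable $\sum_{j<J}a_{i-j}-\lambda_i$ is nonnegative, with mean at most $(Jp)^2\le1/m$. Hence $\Cov(\lambda_i,\sigma_t)\ge\sum_{j<J}\Cov(a_{i-j},\sigma_t)-1/m$.

Let $M$ be binomial with parameters $m$ and $p$. By symmetry, $\Cov(a_u,\sigma_t)=\E(M-mp)_+/m$ for $t-m\le u<t$, and the covariance vanishes for other $u$. Since $mp\to\infty$, $\E(M-mp)_+\ge c\sqrt{mp}$. For each of the $(1/2+o(1))m^2$ pairs with $J\le i<t\le m$, all $J$ covariances are of the first kind. Thus
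\[
\E\{W\Psi(\bar\theta)\}\ge cJ\sqrt{p/m}-C/m\ge c'b
\]
for large $m$. Together with \eqref{eq:cov3}--\eqref{eq:bias2}, this proves \eqref{eq:goal} and completes the proof of Theorem~\ref{thm:lower}. \qed

\subsection{Proof of Proposition~\ref{prop:learner}}

Let $X_t=X_{t-1}/2+B_t$ with fair bits $B_t$. This sequence is uniform on $[0,2)$, and $\varphi(X_t)=X_{t-1}$ almost surely for $\varphi(x)=2x\bmod2$ \citep{andrews1984}. Its values at different times are almost surely distinct, because $\varphi$ has only countably many periodic points. Let $Y_t$ be $T_t$ multiplied by an independent fair sign, where the $T_t\in[0,1]$ are i.i.d., independent of the covariates, and have $q$-quantile $q$. The oracle endpoints are $\mp q$, and $S_t=T_t-q$.

The learner returns the endpoints $\mp(q-e)$ at every $x$ with $\varphi^{m+1}(x)=X_n$, and $\mp(q+e)$ at every other $x$. Then $E_n=e$. Almost surely, the fitted test score is $S_{n+m+1}+e$ and each fitted calibration score is $S_t-e$. The coverage is therefore $\E F(S_{(k)}-2e)$. Let $Q$ be the $k$-th smallest of the $V_t$ in the calibration block, so that $\E Q=k/(m+1)=q+O(1/m)$.

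For (a), take $T_t=V_t$. The coverage is $\E(Q-2e)_+=q-2e+O(1/m)$, since $2e\le q/2$ and $\Prob(Q<q/2)=O(1/m)$. With probability $\xi$, independently of the data, let the learner instead return $\widehat\ell(x)=3$ and $\widehat u(x)=-3$ at every $x$ with $\varphi^{m+1}(x)=X_n$. The test point is then not covered. The overall coverage is $(1-\xi)(q-2e)+O(1/m)$.

For (b), put $\rho=m^{-1/2}$. Obtain $T_t$ from $V_t$ by mapping $[q+\rho,q+2\rho]$ increasingly and linearly onto $[q+\rho,q+\rho+\min(e,\rho)]$ and leaving other values unchanged. For large $m$, Assumption~\ref{ass:local} holds with $f_\alpha=1$ and $L_\alpha=2$. We always have $F(S_{(k)}-2e)\le Q$. On the event $\{q+3\rho/2\le Q\le q+2\rho\}$ we have $F(S_{(k)}-2e)\le q+\rho\le Q-\rho/2$. By the central limit theorem for $Q$, the probability of this event has a positive limit that depends only on $\alpha$. The coverage is therefore at most $q-c\rho$ for large $m$. \qed

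\end{document}
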